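# Optimal rate and sample size for the lasso and SLOPE in the Cox model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Sun, Ying, Yu and Zhang (2013) proved that the lasso in the Cox model with bounded time-dependent covariates has squared error $O(s\log p/n)$, provided $n\gtrsim s^2\log p$. We obtain the minimax rate $s\log(ep/s)/n$, for the lasso and adaptively for SLOPE, as soon as $n\gtrsim\Gamma^2s\log(ep/s)$. Here $\Gamma$ measures the uniform integrability of linear forms of the covariates. For the lasso it is $O(\sqrt s)$ under the assumptions of Huang et al. It is $O(1)$ under a $(2+\delta)$-moment or small-ball condition. The covariates may be unbounded and their paths need no regularity. We show that the rate and the factor $\Gamma^2$ cannot be improved. In particular, under the assumptions of Huang et al. alone, the lasso can be inconsistent for every tuning parameter once $s\gg\sqrt n$.

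## 1. Introduction

### Previous results

Consider a Cox model with $n$ subjects, $p$ covariates and an $s$-sparse coefficient vector $\beta^o$. The reference result for the lasso is due to Huang, Sun, Ying, Yu and Zhang [HSYYZ, Theorems 3.1, 3.2 and 4.1]. They assume that each covariate has range at most $K$ and that
$$\tau:=K(\xi+1)s\lambda/(2\kappa^2)\le 1/e, \tag{1}$$
where $\lambda\asymp K\sqrt{\log p/n}$ is the penalty level, $\xi>1$, and $\kappa$ is a compatibility factor. They obtain the error bounds of linear regression up to a constant factor. Both (1) and their lower bound on $\kappa$ require $n\gtrsim s^2\log p$.

This restriction persists in later work.

- Yu, Bradic and Samworth [YBS] assume bounded covariates and $s=o(\sqrt{n/\log(np)})$ for their lasso bound.
- Fan, Gong and Sun [FGS] assume bounded covariates and verify their curvature condition for $n\gtrsim s^2\log p$. They obtain a faster oracle rate with concave penalties, under a minimum signal condition; see also [BFJ].
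- The recent paper [FGLL] uses the compatibility condition of [HSYYZ] with a still stronger sparsity assumption.

Other oracle inequalities appear in [KN, Le, BS]. They treat time-independent covariates. Those in [KN, BS] involve an $\ell_1$ bound on the coefficients or constants exponential in their $\ell_1$ norm.

The rate $s\log(ep/s)/n$ is known for linear regression [SC, BLT] and for Lipschitz losses [ACL]. Restricted strong convexity with $n\gtrsim s\log p$ is known for generalized linear models [NRWY]. These arguments use losses that are sums of independent terms, which the partial likelihood is not. I know of no corresponding result for the Cox model.

### What is new

The following table holds at a fixed confidence level, with the population information bounded below.

| Covariates | Sample size | Squared $\ell_2$ error | Source |
|---|---|---|---|
| bounded | $s^2\log p$ | $s\log p/n$ | [HSYYZ] |
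| bounded | $s^2\log(ep/s)$ | $s\log(ep/s)/n$ | Theorem 2 |
| bounded, with a $(2+\delta)$-moment or small-ball condition | $s\log(ep/s)$ | $s\log(ep/s)/n$ | Theorem 2 |
| sub-Gaussian | $s\log(ep/s)+\log^2p$ | $s\log(ep/s)/n$ | Theorem 4 |

Theorem 1 gives the three inequalities of [HSYYZ], with the same leading constants, under a condition that relaxes $s\lambda\lesssim1$ to $\Gamma\sqrt s\lambda\lesssim1$. Theorem 2 gives the optimal rate and does not require exact sparsity. Theorem 4 contains the matching minimax lower bound. Theorem 5 shows that the condition $\Gamma\sqrt s\lambda\lesssim1$ is necessary for the lasso. Hence some additional assumption, such as the one in the third row, is unavoidable.

The main tool is Proposition 8, a uniform lower bound for a truncated curvature of the partial likelihood. Truncating the curvature is an idea from [NRWY] and from the small-ball method [Me]. We replace the symmetrization and contraction used there by three ingredients: an exponential supermartingale, Maurey's random sparsification [Pi], and the PAC-Bayesian change of measure [Ca]. Oliveira [Ol] used the last two, in separate steps, for quadratic forms in independent vectors.

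## 2. Setting and results

Let $N_1,\dots,N_n$ be counting processes with no common jumps and with $N_i(\infty)\le1$. Their compensators are
$$d\Lambda_i=r_i\,d\Lambda_0,\qquad r_i(t)=Y_i(t)e^{Z_i(t)'\beta^o}.$$
The baseline $\Lambda_0$ is deterministic and continuous. The pairs $(Y_i,Z_i)$ are i.i.d. predictable processes with values in $\{0,1\}\times\mathbb R^p$. Integrals are over $[0,\infty)$ unless indicated. Put
$$\ell(\beta)=-\frac1n\sum_i\int\Big\{\beta'Z_i-\log\sum_lY_le^{\beta'Z_l}\Big\}dN_i,\qquad D(b)=b'\{\dot\ell(\beta^o+b)-\dot\ell(\beta^o)\}.$$
Thus $D$ is the symmetric Bregman divergence of [HSYYZ]. The function $\ell$ is convex and nonnegative, so the penalized minimizers below exist. Our results apply to every minimizer.

Write $b_1^*\ge\dots\ge b_p^*$ for the ordered absolute entries of $b$. For positive semidefinite $\Sigma$, write $\|b\|_\Sigma^2=b'\Sigma b$. Fix $\varepsilon\in(0,1/3]$ and put
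$$L_j=\log\frac{3p}{j\varepsilon}>2,\qquad L=L_1 .$$

### The tail condition

Let $X=\int Z_1\,dN_1$. This is the covariate at the failure time, and it is zero for a censored subject. For $f\ge0$ with $f(0)=0$,
$$Ef(X)=E\int f(Z_1)\,r_1\,d\Lambda_0. \tag{2}$$
One may first subtract a deterministic function of $t$ from all the $Z_i$, keeping the $r_i$ unchanged. This changes neither $\ell$ nor the quantities $Q$ and $H_k$ below.

**Condition (T).** For some $\sigma>0$, with $B=\sigma\sqrt{n/L}$,
$$\max_jEX_j^2\le\sigma^2,\qquad E\big[\|X\|_\infty1\{\|X\|_\infty>B\}\big]\le\varepsilon B/n .$$

The last expectation is at most $\sum_jE|X_j|1\{|X_j|>B\}$. So (T) holds in each of the following cases.

- $\|X\|_\infty\le\sigma$ and $n\ge L$.
- $\max_jE\exp(|X_j/\sigma|^\alpha)\le2$ with $\alpha\in\{1,2\}$, and $n\ge CL^{1+2/\alpha}$ for an absolute constant $C$.
- $\max_jE|X_j|^q\le\sigma^q$ with $q>2$, and $np/\varepsilon\le(n/L)^{q/2}$.

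### The curvature condition

Let $\phi(x)=\min(x^2,1)$. Fix an integer $2\le k\le n$, which is used only in the analysis. For $I\subset[n]=\{1,\dots,n\}$ define
$$q_I(t,b)=\inf_{c\in\mathbb R}\sum_{i\in I}r_i(t)\,\phi\big(b'Z_i(t)-c\big),\qquad Q(b)=\frac1kE\int q_{[k]}(t,b)\,d\Lambda_0(t).$$
Replacing $\phi(x)$ by $x^2$ gives a quadratic form $b'H_kb$. The matrix $H_k$ is the expected Hessian $E\ddot\ell(\beta^o)$ for a sample of size $k$. We have $Q\le1$ and $Q(b)\le b'H_kb\le E(b'X)^2$.

**Condition (C).** On a cone $\mathcal C$, for a positive semidefinite $\Sigma$ and some $0<\Gamma<\infty$,
$$Q(b)\ge\min\{\|b\|_\Sigma^2,\ \Gamma^{-2}\}\quad\text{for all }b\in\mathcal C .$$

This is a population condition at the true parameter only. Proposition 3 verifies it.

### Oracle inequalities

Let $S$ be the support of $\beta^o$, with $s=|S|\ge1$, and let $\xi>1$. As in [HSYYZ], define the cone $\mathcal C(\xi,S)=\{b:\|b_{S^c}\|_1\le\xi\|b_S\|_1\}$ and the factors
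$$\kappa=\inf_{0\ne b\in\mathcal C(\xi,S)}\frac{\sqrt s\,\|b\|_\Sigma}{\|b_S\|_1},\qquad F_q=\inf_{0\ne b\in\mathcal C(\xi,S)}\frac{s^{1/q}\|b\|_\Sigma^2}{\|b_S\|_1\|b\|_q}.$$
Below, $C_0$ and $C_1$ are absolute constants, which we have not optimized.

**Theorem 1.** Assume (T), and (C) on $\mathcal C(\xi,S)$ with $\kappa>0$. Let $\eta\in(0,1/2]$ and $\lambda>0$ satisfy
$$\Gamma\sqrt s\,\lambda\le\frac{\eta\kappa}4,\qquad n\ge\frac{C_0k\Gamma^2}{\eta^4}\Big\{\frac{(1+\xi)^2\sigma^2s\log(ep)}{\kappa^2}+\log\frac1\varepsilon\Big\}.$$
Let $\hat\beta$ minimize $\ell(\beta)+\lambda\|\beta\|_1$, and put $b=\hat\beta-\beta^o$. There is an event of probability at least $1-3\varepsilon$ on which $\|\dot\ell(\beta^o)\|_\infty\le\lambda(\xi-1)/(\xi+1)$ implies, for all $q\ge1$,
$$D(b)\le\frac{4\xi^2s\lambda^2}{(1-\eta)(1+\xi)^2\kappa^2},\qquad \|b\|_1\le\frac{(\xi+1)s\lambda}{2(1-\eta)\kappa^2},\qquad \|b\|_q\le\frac{2\xi s^{1/q}\lambda}{(1-\eta)(1+\xi)F_q}.$$
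On the same event, $\|\dot\ell(\beta^o)\|_\infty\le9\sigma\sqrt{L/n}$.

In the next theorem $\beta^o$ is arbitrary and $s\in[p]$ is any integer. Fix $A\ge18$. Let $\operatorname{pen}(\beta)=\sum_j\lambda_j\beta_j^*$, with one of two choices of weights:
$$\text{lasso: }\ \lambda_j=A\sigma\sqrt{L_s/n}\ \text{ for all }j;\qquad\text{SLOPE [Bo]: }\ \lambda_j=A\sigma\sqrt{L_j/n}.$$
The SLOPE weights do not depend on $s$.

**Theorem 2.** Assume (T). Assume (C) with $\Sigma=\rho I$, $\rho>0$, on the cone
$$\mathcal C_s=\{b:\operatorname{pen}(b)\le6\sqrt s\,\lambda_s\|b\|_2\}.$$
Suppose that
$$n\ge C_1(k+A^2)\,\Gamma^2\,\frac{\sigma^2}{\rho}\,sL_s. \tag{3}$$
Let $\hat\beta$ minimize $\ell+\operatorname{pen}$. Put $b=\hat\beta-\beta^o$ and $\Delta=\min_{\|\beta\|_0\le s}\operatorname{pen}(\beta^o-\beta)$. With probability at least $1-3\varepsilon$,
$$\|b\|_2\le\max\Big\{\frac{6\sqrt s\lambda_s}{\rho},\ \frac{4\Delta}{\sqrt s\lambda_s}\Big\},\qquad D(b)+\tfrac12\operatorname{pen}(b)\le\max\Big\{\frac{18s\lambda_s^2}\rho,\ 12\Delta\Big\}.$$
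In particular, if $\beta^o$ is $s$-sparse, then $\|b\|_2^2\le36A^2\sigma^2sL_s/(\rho^2n)$.

### The size of $\Gamma$

For $M,t^*>0$ put $\bar r_i=r_i\wedge M$. The population matrix of [HSYYZ, Theorem 4.1] is given by
$$b'\Sigma(t^*;M)b=\int_0^{t^*}\min_cE\big[\bar r_1(b'Z_1-c)^2\big]\,d\Lambda_0 .$$
Put $r_*=\inf_{t\le t^*}E\bar r_1(t)$. In [HSYYZ], $r_*$ is the value at $t^*$, and the proof uses it as a lower bound over $[0,t^*]$. The two definitions agree for fixed covariates under right censoring.

**Proposition 3.** Assume $\max_jEX_j^2<\infty$, and let $\mathcal C$ be a cone.

(a) *Bounded covariates.* Suppose $\|Z_i(t)-Z_{i'}(t)\|_\infty\le K$ always, $\Sigma\preceq H_k$, and $\|b\|_1\le d\|b\|_\Sigma$ on $\mathcal C$. Then (C) holds with $\Gamma=Kd$.

(b) *Moments.* Suppose $0\preceq\Sigma_0\preceq H_k$ and $E|b'X|^{2+\delta}\le(\mu\|b\|_{\Sigma_0})^{2+\delta}$ on $\mathcal C$, with $\delta,\mu>0$. Then for $\eta\in(0,1/2]$, (C) holds with $\Sigma=(1-\eta)\Sigma_0$ and $\Gamma=2\{(2\mu)^{2+\delta}/\eta\}^{1/\delta}$.

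(c) *Small ball.* Suppose that for some $u,\alpha>0$ and every unit vector $b\in\mathcal C$,
$$E\int(r_1\wedge r_2)\,1\{|b'(Z_1-Z_2)|\ge u\}\,d\Lambda_0\ge\alpha .$$
Then (C) holds with $k=2$, $\Sigma=\alpha u^2I/4$ and $\Gamma=2/\sqrt\alpha$.

(d) *Comparison.* We have $H_k\succeq\dfrac{(k-1)r_*}{(k-1)r_*+2M}\,\Sigma(t^*;M)$.

Suppose, as in [HSYYZ], that the covariates have range at most $K$ and $\Sigma(t^*;M)\succeq\rho_*I$. After centring, (T) holds with $\sigma=K$ for $n\ge L$. By (d), the choice $k=1+\lceil2M/r_*\rceil$ gives $H_k\succeq\rho_*I/2$.

In Theorem 1, part (a) gives $\Gamma=K(1+\xi)\sqrt s/\kappa$, and the condition on $\lambda$ becomes $\tau\le\eta/8$. So (1) is, up to a constant, the worst case of our condition. For the lasso in Theorem 2, part (a) gives $\Gamma=6K\sqrt{s/\rho}$, which is the second row of the table. Under (b) or (c), $\Gamma$ does not depend on $s$, $p$ or $n$, which gives the third row.

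### Optimality

Fix $a\ge1$. Call a model *$a$-regular* if it has the following form. Each subject independently has a jointly measurable covariate path $(Z(t))_{t\le1}$ and a censoring time $T^c\le1$, whose joint law does not depend on $\beta^o$. Given these, the failure time has hazard $e^{Z(t)'\beta^o}d\Lambda_0(t)$. A subject is at risk until failure or censoring. Finally, for all $t\le1$ and $b\in\mathbb R^p$,
$$Ee^{b'Z(t)}\le e^{a\|b\|_2^2},\qquad \operatorname{Cov}Z(t)\succeq I/a,\qquad P(T^c=1\mid Z)\ge1/a,\qquad 1/a\le\Lambda_0(1)\le a .$$
Let $\mathcal B_s=\{\beta:\|\beta\|_0\le s,\ \|\beta\|_2\le a\}$.

**Theorem 4.** There are $\sigma,C,c>0$, depending only on $a$, such that the following hold in every $a$-regular model.

(i) Let $\beta^o\in\mathcal B_s$ and $n\ge C\max(sL_s,L^2)$. Both estimators of Theorem 2, with $A=18$, satisfy
$$\|\hat\beta-\beta^o\|_2^2+D(\hat\beta-\beta^o)\le CsL_s/n$$
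with probability at least $1-3\varepsilon$. If also $\|Z(t)\|_\infty\le a$, then $n\ge CsL_s$ suffices.

(ii) For $s\le p/4$, every $n$, and every estimator $\tilde\beta$,
$$\sup_{\beta^o\in\mathcal B_s}P\Big(\|\tilde\beta-\beta^o\|_2^2\ge c\min\Big\{1,\frac{s\log(ep/s)}n\Big\}\Big)\ge\frac12 .$$

For fixed $\varepsilon$ we have $L_s\asymp\log(ep/s)$. So the rate is minimax, and no estimator is uniformly consistent unless $s\log(ep/s)/n\to0$. We do not claim that the term $L^2$ is necessary.

**Theorem 5.** There is an absolute constant $c>0$ with the following property. Let $s\le p$ be a multiple of 3, and let $2\le g\le\sqrt s$. There is a Cox model with time-independent covariates, $\Lambda_0(t)=t$ and censoring at time 1, in which:

- $\|Z\|_\infty\le3$, $\|\beta^o\|_0=s$ and $\|\beta^o\|_2^2=2$;
- $\Sigma(t^*;M)\succeq cI$ and $r_*\ge c$ for $t^*=M=1$;
- (C) holds on $\mathbb R^p$ with $k=2$, $\Sigma=cI$ and $\Gamma=g/\sqrt c$.

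In this model the lasso solutions $\hat\beta_\lambda$ behave as follows.

(i) For every $n$ and $\lambda_0>0$, with probability at least $1-6/(g\sqrt s\lambda_0)$,
$$\|\hat\beta_\lambda-\beta^o\|_2^2\ge1/12\quad\text{for all }\lambda\ge\lambda_0 .$$

(ii) If $n\to\infty$, $p=3n$, $s=o(n)$ and $g^2s/n\to\infty$, then
$$P\Big(\inf_{\lambda>0}\|\hat\beta_\lambda-\beta^o\|_2\ge c\Big)\to1 .$$

At $\lambda\asymp\sqrt{L_s/n}$, part (i) shows that the order $\Gamma^2sL_s$ in (3) is exact for the lasso. With $g=\sqrt s$, it shows that (1) cannot be relaxed by more than a constant under the assumptions of [HSYYZ] alone. Part (ii) shows that no other tuning, even a data-dependent one, helps when $n\ll\Gamma^2s$.

## 3. Martingale facts and the score

Put $\bar N=\sum_iN_i$, $R=\sum_ir_i$ and $w_i=r_i/R$, with $0/0=0$. The compensator of $\bar N$ is $R\,d\Lambda_0$. Almost surely $R>0$ at every jump of $\bar N$.

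For bounded predictable $f_i$,
$$E\exp\Big\{\sum_i\int f_i\,dN_i-\sum_i\int(e^{f_i}-1)\,d\Lambda_i\Big\}\le1. \tag{4}$$
Indeed, the process is the Doléans exponential of $\sum_i\int(e^{f_i}-1)(dN_i-d\Lambda_i)$, and so it is a nonnegative local martingale.

Next let $G_t=\sum_{i\in I}\int_0^tg_i\,d\Lambda_i$, with predictable $g_i\in[0,1]$. The process $G$ is continuous and increasing, and $N_i(\infty)\le1$. Hence
$$EG_\infty^m=mE\sum_{i\in I}\int G_t^{m-1}g_i\,dN_i\le m|I|\,EG_\infty^{m-1}.$$
By induction,
$$EG_\infty^m\le m!\,|I|^{m-1}EG_\infty\qquad(m\ge1). \tag{5}$$

Define the truncated covariates and their remainders by
$$\tilde Z_i=Z_i1\{\|Z_i\|_\infty\le B\},\qquad \chi_i=\|Z_i\|_\infty1\{\|Z_i\|_\infty>B\}.$$
Put
$$\Xi=\sum_i\int\chi_i\,dN_i+\int\sum_iw_i\chi_i\,d\bar N,\qquad V_j=\frac1n\int\sum_iw_i\tilde Z_{ij}^2\,d\bar N,$$
and let
$$U=-\dot\ell(\beta^o)=\frac1n\sum_i\int\Big(Z_i-\sum_lw_lZ_l\Big)dN_i .$$

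**Lemma 6.** Under (T), there is an event $\mathcal E$ of probability at least $1-2\varepsilon$ on which
$$\Xi\le2B,\qquad\max_jV_j\le8\sigma^2,\qquad U_j^*\le9\sigma\sqrt{L_j/n}\quad\text{for all }j\le p.$$

*Proof.* By (2) and (T), $E\Xi\le2\varepsilon B$. Hence $P(\Xi>2B)\le\varepsilon$.

*The variances.* Fix $j$. Let $g=\sum_iw_i\tilde Z_{ij}^2/B^2\in[0,1]$ and $G_i=B^{-2}\int\tilde Z_{ij}^2\,d\Lambda_i$. The $G_i$ are i.i.d. with $EG_i\le L/n$. By (5), $Ee^{G_i/2}\le1+EG_i\le e^{L/n}$.

Apply (4) with $f_i=g\log(3/2)$, so that $e^{f_i}-1\le g/2$. Since $\int g\,d\bar N=LV_j/\sigma^2$, we get
$$E\exp\Big\{\log(3/2)\,LV_j/\sigma^2-\tfrac12\sum_iG_i\Big\}\le1 .$$
Cauchy–Schwarz and $\frac12\log\frac32>\frac15$ give $E\exp\{LV_j/(5\sigma^2)\}\le e^{L/2}$. Thus $P(V_j>8\sigma^2)\le e^{-L}$. The event $\mathcal V=\{\max_jV_j\le8\sigma^2\}$ therefore has probability at least $1-\varepsilon/3$.

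*One coordinate of the score.* Define $\tilde U$ like $U$, with $\tilde Z$ in place of $Z$ and the same weights. For $|\theta|\le1/B$ take
$$f_i=\theta\tilde Z_{ij}-\log\sum_lw_le^{\theta\tilde Z_{lj}}$$
on $\{R>0\}$, and $f_i=0$ elsewhere. Then $\sum_i(e^{f_i}-1)r_i=0$. Use $\log y\le y-1$, and $e^x\le1+x+\frac34x^2$ for $|x|\le1$. Then (4) gives
$$E\exp\{n\theta\tilde U_j-\tfrac34n\theta^2V_j\}\le1.$$
Taking $\theta=\pm x/(12\sigma^2)$, we obtain
$$P(|\tilde U_j|>x,\ \mathcal V)\le2e^{-nx^2/(24\sigma^2)}\qquad\text{for }0<x\le12\sigma\sqrt{L/n}.$$

*The ordered score.* Apply Markov's inequality to the number of coordinates that exceed a given level:
$$P\big(\tilde U_j^*>\sigma\sqrt{48L_j/n},\ \mathcal V\big)\le\frac{2p}je^{-2L_j}=\frac{2j\varepsilon^2}{9p}.$$
The sum of these bounds over the powers of two $j\le p$ is at most $4\varepsilon^2/9$. For any $j$ there is a power of two $j'\in(j/2,j]$, and $48L_{j'}\le48(L_j+\log2)\le64L_j$ because $L_j\ge\log9$. So outside the exceptional events, $\tilde U_j^*\le8\sigma\sqrt{L_j/n}$ for all $j$. Moreover,
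$$\|U-\tilde U\|_\infty\le\Xi/n\le2\sigma/\sqrt{nL}\le\sigma\sqrt{L_j/n}.$$
The total exceptional probability is at most $\varepsilon+\varepsilon/3+4\varepsilon^2/9\le2\varepsilon$. ∎

## 4. Curvature of the partial likelihood

The observed counterpart of $Q$ is
$$\hat Q(b)=\frac1n\int\frac{q_{[n]}(t,b)}{R(t)}\,d\bar N(t)=\frac1n\int\inf_c\sum_iw_i\,\phi(b'Z_i-c)\,d\bar N.$$
The integrand lies in $[0,1]$. It is predictable, since $c$ may be restricted to the rationals. From $\phi(tx)\ge\min(t^2,1)\phi(x)$ we get, for $t>0$,
$$Q(tb)\ge\min(t^2,1)Q(b),\qquad\hat Q(tb)\ge\min(t^2,1)\hat Q(b). \tag{6}$$
Since $\sqrt\phi$ is subadditive, for $\gamma>0$,
$$\phi(x+y)\le(1+\gamma)\{\phi(x)+\phi(y)/\gamma\}. \tag{7}$$

The functional $\hat Q$ bounds $D$ from below on all of $\mathbb R^p$:
$$D(b)\ge(1-\eta/2)\,\eta^2\,\hat Q(b/\eta)\qquad(0<\eta\le1). \tag{8}$$
To see this, put $y_i=b'Z_i-\log\sum_lw_le^{b'Z_l}$. The risk-set weights at $\beta^o+b$ are $w_ie^{y_i}$, and $\sum_iw_i(e^{y_i}-1)=0$. Therefore
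$$D(b)=\frac1n\int\sum_iw_i(e^{y_i}-1)\,b'Z_i\,d\bar N=\frac1n\int\sum_iw_i(e^{y_i}-1)\,y_i\,d\bar N .$$
With $x=\min(|y|,\eta)$ we have $y(e^y-1)\ge x(1-e^{-x})\ge(1-\eta/2)x^2$, and $x^2=\eta^2\phi(y/\eta)$. This proves (8).

It remains to compare $\hat Q$ with $Q$ uniformly. Put
$$\omega_j=\log(ep/j),\qquad\|b\|_*=\sum_j\sqrt{\omega_j}\,b_j^* .$$
The next lemma is a version of Maurey's sparsification adapted to this norm. Measuring its cost by relative entropy, rather than by counting, avoids a logarithmic loss.

**Lemma 7.** Let $h>0$. There are a countable set $\mathcal W$, a map $v:\mathcal W\to\mathbb R^p$ and a probability $\pi$ on $\mathcal W$ with the following property. For every $b\ne0$ there are a finitely supported probability $\nu$ on $\mathcal W$ and numbers $d_j\ge0$ such that
$$E_\nu\{(v-b)'z\}^2\le\sum_jd_jz_j^2\quad\text{for all }z\in\mathbb R^p,$$
$$\sum_jd_j\le2h\|b\|_*,\qquad \mathrm{KL}(\nu\|\pi)\le2+6\|b\|_*/h .$$

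*Proof.* Consider the alphabet $\{0\}\cup\{\pm ae_j:a=1,2,\dots;\ j\le p\}$, with the probability
$$\pi_0(0)=\tfrac12,\qquad\pi_0(\pm ae_j)=2^{-a}/(4p).$$
Let $\mathcal W$ be the set of words $(x_1,\dots,x_m)$ with $m\ge1$. On words of length $m$ put $\pi=2^{-m}\pi_0^{\otimes m}$ and $v=h\sum_lx_l$.

By symmetry we may assume $|b_1|\ge\dots\ge|b_p|$. Put
$$a_j=\lceil\sqrt{\omega_j}\rceil\le2\sqrt{\omega_j},\qquad m=\Big\lceil\sum_j\frac{|b_j|}{ha_j}\Big\rceil,\qquad u_j=\frac{|b_j|}{mha_j}.$$
Under $\nu$, draw $m$ independent letters. Each equals $\operatorname{sgn}(b_j)a_je_j$ with probability $u_j$, and equals 0 with the remaining probability. Then $E_\nu v=b$ and
$$\operatorname{Var}_\nu(v'z)\le mh^2\sum_ju_ja_j^2z_j^2=\sum_jha_j|b_j|z_j^2 .$$
So the first two claims hold with $d_j=ha_j|b_j|$.

For $i\le j$ we have $u_i\ge u_ja_j/a_i$. Also $j^{-1}\sum_{i\le j}\omega_i\le\omega_j+1\le2\omega_j$, because $j!\ge(j/e)^j$. By Jensen's inequality,
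$$1\ge u_ja_j\sum_{i\le j}\frac1{a_i}\ge u_j\sqrt{\omega_j}\,\frac j{2\sqrt{2\omega_j}}.$$
Hence $u_j\le3/j$, and
$$\log(4p\,2^{a_j}u_j)\le\log(12p/j)+a_j\log2\le4\omega_j .$$
It follows that
$$\mathrm{KL}(\nu\|\pi)\le2m\log2+4m\sum_ju_j\omega_j .$$
Finally, $m\le1+\|b\|_*/h$ and $m\sum_ju_j\omega_j\le\|b\|_*/h$. ∎

**Proposition 8.** Assume (T), and let $0<\gamma\le1/4$. There is an event $\mathcal E'\subset\mathcal E$ of probability at least $1-3\varepsilon$ on which, for all $b\in\mathbb R^p$,
$$\hat Q(b)\ge(1-4\gamma)Q(b)-\frac1\gamma\Big\{30\sigma\sqrt{\frac kn}\,\|b\|_*+\frac{7k\log(1/\varepsilon)}n\Big\}.$$

*Proof.* **Step 1: a fixed vector $v$.** Choose $J=\lfloor n/k\rfloor$ disjoint blocks $I_l\subset[n]$ of size $k$, and put $G_l=\int q_{I_l}(t,v)\,d\Lambda_0$. The $G_l$ are i.i.d. with mean $kQ(v)$. Apply (5) with $g_i=q_{I_l}/\sum_{i'\in I_l}r_{i'}$. This gives $EG_l^2\le2kEG_l$, so for $\alpha>0$,
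$$Ee^{-\alpha G_l}\le\exp\{-\alpha(1-\alpha k)\,kQ(v)\}.$$

Take $\theta=\gamma/k$ and $\alpha=1-e^{-\theta}$. An infimum of a sum is at least the sum of the infima, so $q_{[n]}\ge\sum_lq_{I_l}$. Also $1-e^{-\theta x}\ge\alpha x$ on $[0,1]$. Hence (4), with $f_i=-\theta q_{[n]}/R$, gives
$$E\exp\Big\{-\theta n\hat Q(v)+\alpha\sum_lG_l\Big\}\le1.$$
By Cauchy–Schwarz,
$$Ee^{-\theta n\hat Q(v)/2}\le\exp\{-\tfrac12\alpha(1-\alpha k)JkQ(v)\}.$$
Now $\alpha(1-\alpha k)\ge\theta(1-2\gamma)$, $Jk\ge n-k$ and $Q\le1$. Therefore
$$Ee^{F(v)}\le1,\qquad\text{where }\ F(v)=\frac{\gamma n}{2k}\Big\{(1-2\gamma)Q(v)-\hat Q(v)-\frac kn\Big\}.$$

**Step 2: change of measure.** Use Lemma 7 with $h=\sqrt{k/n}/\sigma$. By Fubini's theorem and Markov's inequality, $E_\pi e^{F(v)}\le1/\varepsilon$ with probability at least $1-\varepsilon$. Let $\mathcal E'$ be the intersection of this event with $\mathcal E$.

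On $\mathcal E'$, Jensen's inequality gives $E_\nu F\le\mathrm{KL}(\nu\|\pi)+\log(1/\varepsilon)$ for every finitely supported $\nu$. The case $b=0$ is trivial, so fix $b\neq0$ and take the associated $\nu$. Then
$$(1-2\gamma)E_\nu Q(v)\le E_\nu\hat Q(v)+\frac kn+\frac{2k}{\gamma n}\Big\{2+\frac{6\|b\|_*}h+\log\frac1\varepsilon\Big\}. \tag{9}$$

**Step 3: removing the randomization.** By (7) and (2),
$$Q(b)\le(1+\gamma)\big[Q(v)+E\{(v-b)'X\}^2/\gamma\big].$$
Averaging over $\nu$ and using Lemma 7,
$$E_\nu Q(v)\ge\frac{Q(b)}{1+\gamma}-\frac{2h\sigma^2\|b\|_*}\gamma. \tag{10}$$

Since $\phi\le1$, (7) also gives, for every $c$,
$$\phi(v'Z_i-c)\le(1+\gamma)\big[\phi(b'Z_i-c)+\{(v-b)'\tilde Z_i\}^2/\gamma\big]+\chi_i/B.$$
Multiply by $w_i$, sum over $i$, and take the infimum over $c$. Then integrate against $d\bar N/n$ and average over $\nu$. On $\mathcal E$ we have $V_j\le8\sigma^2$ and $\Xi\le2B$, so
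$$E_\nu\hat Q(v)\le(1+\gamma)\Big\{\hat Q(b)+\frac{16h\sigma^2\|b\|_*}\gamma\Big\}+\frac2n. \tag{11}$$

Insert (10) and (11) into (9), and divide by $1+\gamma$. The coefficient of $Q(b)$ is $(1-2\gamma)/(1+\gamma)^2\ge1-4\gamma$. The error terms containing $\|b\|_*$ total at most $(2+16+12)\gamma^{-1}\sigma\sqrt{k/n}\,\|b\|_*$. The other error terms total at most
$$\frac{k+2}n+\frac{2k}{\gamma n}\Big(2+\log\frac1\varepsilon\Big)\le\frac{7k\log(1/\varepsilon)}{\gamma n}.\qquad∎$$

**Corollary 9 (restricted strong convexity).** Assume (T). Assume (C) on a cone $\mathcal C$ on which $\|b\|_*\le\Theta\|b\|_\Sigma$. Let $\eta\in(0,1/2]$ and
$$n\ge C_0\eta^{-4}k\Gamma^2\{\sigma^2\Theta^2+\log(1/\varepsilon)\}.$$
Then on the event $\mathcal E'$ for $\gamma=\eta/16$,
$$D(b)\ge(1-\eta)\,\|b\|_\Sigma\,\min\{\|b\|_\Sigma,\ \eta/\Gamma\}\qquad\text{for all }b\in\mathcal C. \tag{12}$$

*Proof.* Let $b\in\mathcal C$ with $\|b\|_\Sigma=1/\Gamma$. For $C_0$ large enough, Proposition 8 gives
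$$\Gamma^2\hat Q(b)\ge1-\frac\eta4-\frac{16}\eta\Big(\frac{30\eta^2}{\sqrt{C_0}}+\frac{7\eta^4}{C_0}\Big)\ge1-\frac\eta2 .$$
By (6), $\hat Q(b)\ge(1-\eta/2)\|b\|_\Sigma^2$ whenever $b\in\mathcal C$ and $\|b\|_\Sigma\le1/\Gamma$. By (8), $D(b)\ge(1-\eta)\|b\|_\Sigma^2$ whenever $b\in\mathcal C$ and $\|b\|_\Sigma\le\eta/\Gamma$. Since $\ell$ is convex, $t\mapsto D(tb)/t$ is nondecreasing. This gives (12) for larger $b$. ∎

## 5. Proofs of the oracle inequalities

For a convex penalty, optimality means that $-\dot\ell(\hat\beta)$ is a subgradient of the penalty at $\hat\beta$. So $b=\hat\beta-\beta^o$ satisfies
$$D(b)\le U'b+\operatorname{pen}(\beta^o)-\operatorname{pen}(\beta^o+b). \tag{13}$$
We work on $\mathcal E'$ and assume $b\ne0$.

### Proof of Theorem 1

The bound on the score is in Lemma 6. As in [HSYYZ, Lemma 3.1], inequality (13) gives
$$D(b)+\frac{2\lambda}{\xi+1}\|b_{S^c}\|_1\le\frac{2\xi\lambda}{\xi+1}\|b_S\|_1. \tag{14}$$
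Hence $b\in\mathcal C(\xi,S)$. Corollary 9 applies to this cone with $\Theta=(1+\xi)\sqrt{s\log(ep)}/\kappa$. By (14) and the condition on $\lambda$,
$$D(b)<\frac{2\lambda\sqrt s}\kappa\|b\|_\Sigma\le(1-\eta)\frac\eta\Gamma\|b\|_\Sigma .$$
So the minimum in (12) equals $\|b\|_\Sigma$, and
$$D(b)\ge(1-\eta)\|b\|_\Sigma^2\ge(1-\eta)\kappa^2\|b_S\|_1^2/s.$$
Together with $D(b)\le2\xi\lambda\|b_S\|_1/(\xi+1)$, this gives the bound on $D(b)$.

Next, (14) yields
$$\frac{2\lambda}{\xi+1}\|b\|_1\le2\lambda\|b_S\|_1-\frac{(1-\eta)\kappa^2}s\|b_S\|_1^2\le\frac{s\lambda^2}{(1-\eta)\kappa^2},$$
which is the $\ell_1$ bound. The $\ell_q$ bound follows from
$$(1-\eta)F_q\,s^{-1/q}\|b_S\|_1\|b\|_q\le D(b)\le\frac{2\xi\lambda}{\xi+1}\|b_S\|_1 .\qquad∎$$

### Proof of Theorem 2

We first recall a standard inequality for the sorted $\ell_1$ norm, as used in [BLT]. If $\beta$ is $s$-sparse, then
$$\operatorname{pen}(\beta)-\operatorname{pen}(\beta+b)\le\sum_{j\le s}\lambda_jb_j^*-\sum_{j>s}\lambda_jb_j^*. \tag{15}$$
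To prove it, relabel the coordinates so that $|\beta_1|\ge\dots\ge|\beta_s|$, $\beta_j=0$ for $j>s$, and $|b_{s+1}|\ge\dots\ge|b_p|$. By the rearrangement inequality,
$$\operatorname{pen}(\beta+b)\ge\sum_j\lambda_j|\beta_j+b_j|\ge\operatorname{pen}(\beta)-\sum_{j\le s}\lambda_jb_j^*+\sum_{j>s}\lambda_j|b_j|.$$
Since $|b_j|\ge b_j^*$ for $j>s$, (15) follows.

Put $\mu_j=A\sigma\sqrt{L_j/n}$. For both penalties, $\lambda_j\le\mu_j$ when $j\le s$, and $\lambda_j\ge\mu_j$ when $j\ge s$. Lemma 6 gives $U'b\le\frac12\sum_j\mu_jb_j^*$. Define
$$x=\sum_{j\le s}\mu_jb_j^*,\qquad y=\sum_{j>s}\lambda_jb_j^*,\qquad z=\sqrt s\,\lambda_s\|b\|_2.$$
Since $\sum_{j\le s}L_j\le s(L_s+1)\le\frac32sL_s$, Cauchy–Schwarz gives $x\le\frac54z$.

Apply (15) to a vector $\beta$ attaining $\Delta$. With (13) and the triangle inequality, this gives $D(b)\le\frac12(x+y)+x-y+2\Delta$. Hence
$$D(b)+\tfrac12(x+y)\le\tfrac52z+2\Delta. \tag{16}$$

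Suppose that $z\ge4\Delta$. Then $D(b)\le3z$ and $x+y\le6z$. The sum $x+y$ dominates both $\operatorname{pen}(b)$ and $A\sigma\|b\|_*/\sqrt n$. So $b$ lies in the cone
$$\mathcal C_s\cap\{b:\|b\|_*\le6\sqrt{sL_s}\,\|b\|_2\}.$$
We apply Corollary 9 to this cone, with $\eta=1/2$ and $\Theta=6\sqrt{sL_s/\rho}$.

To check its sample size condition, note that $L\le sL_s$, so $e_1\in\mathcal C_s$. For small $t$ we then have $\rho t^2\le Q(te_1)\le\sigma^2t^2$. Thus $\rho\le\sigma^2$, and $\log(1/\varepsilon)\le\sigma^2sL_s/\rho$. The condition therefore follows from (3) when $C_1$ is large.

Now (12) and $D(b)\le3z$ give
$$\min\Big\{\sqrt\rho\,\|b\|_2,\ \frac1{2\Gamma}\Big\}\le\frac{6\sqrt s\lambda_s}{\sqrt\rho}<\frac1{2\Gamma},$$
where the last inequality again uses (3). Hence $z\le6s\lambda_s^2/\rho$.

In all cases, therefore, $z\le\max\{6s\lambda_s^2/\rho,\,4\Delta\}$. This is the first claim, and (16) gives the second. ∎

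## 6. Verification of the conditions, and the minimax rate

### Proof of Proposition 3

By (6), it suffices to check (C) when $\|b\|_\Sigma=1/\Gamma$. Write $x_i=b'Z_i(t)$.

We use the following observation. Suppose that the points $x_i$, $i\in I$, lie in an interval of length at most 1. Then the infimum defining $q_I$ may be restricted to $c$ in that interval. For such $c$ the truncation is inactive.

(a) We have $K\|b\|_1\le1$. By the observation, $Q(b)=b'H_kb\ge\|b\|_\Sigma^2$.

(b) Let $I=\{i\le k:|x_i|\le1/2\}$. By the observation, $q_{[k]}\ge q_I=\sum_{i\in I}r_i(x_i-c_0)^2$ for some $|c_0|\le1/2$. For $i\notin I$ we have $(x_i-c_0)^2\le4x_i^2$. Hence
$$\min_c\sum_{i\le k}r_i(x_i-c)^2\le q_{[k]}+4\sum_{i\le k}r_ix_i^2\,1\{|x_i|>1/2\}.$$
Integrating and using (2),
$$Q(b)\ge b'H_kb-2^{2+\delta}E|b'X|^{2+\delta}\ge\|b\|_{\Sigma_0}^2\big\{1-(2\mu)^{2+\delta}\|b\|_{\Sigma_0}^\delta\big\}.$$
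Since $\|b\|_{\Sigma_0}\le2/\Gamma$, the expression in braces is at least $1-\eta$.

(c) By (7) with $\gamma=1$, $\phi(x_1-c)+\phi(x_2-c)\ge\frac12\phi(x_1-x_2)$. So for $k=2$,
$$Q(b)\ge\frac14E\int(r_1\wedge r_2)\,\phi\big(b'(Z_1-Z_2)\big)\,d\Lambda_0. \tag{17}$$
The right side is at least $\frac\alpha4\min(u^2\|b\|_2^2,1)$.

(d) Fix $t\le t^*$ and put $m=E\bar r_1(t)\ge r_*$. We have
$$\min_c\sum_{i\le k}r_i(x_i-c)^2\ge\min_c\sum_{i\le k}\bar r_i(x_i-c)^2=\frac{\sum_{i<j\le k}\bar r_i\bar r_j(x_i-x_j)^2}{\sum_{l\le k}\bar r_l}.$$
Given subjects $i$ and $j$, the denominator has mean at most $2M+(k-1)m$. Also,
$$E\big[\bar r_1\bar r_2(x_1-x_2)^2\big]=2m\min_cE\big[\bar r_1(x_1-c)^2\big]. \tag{18}$$
By the conditional Jensen inequality,
$$\frac1kE\min_c\sum_{i\le k}r_i(x_i-c)^2\ge\frac{(k-1)m}{(k-1)m+2M}\,\min_cE\big[\bar r_1(x_1-c)^2\big].$$
The fraction increases with $m$. Integrate over $[0,t^*]$. ∎

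### Proof of Theorem 4

All constants in this proof depend only on $a$.

**(i)** Let $f(x)=e^{x^2/\sigma^2}-1$. By (2) and Cauchy–Schwarz,
$$Ef(X_j)\le a\sup_t\big(Ee^{2Z(t)'\beta^o}\big)^{1/2}\big(Ef(Z_j(t))^2\big)^{1/2}.$$
The right side is at most 1 for a sufficiently large $\sigma\ge a$. So (T) holds when $n\ge CL^2$. If $\|Z(t)\|_\infty\le a$, then (T) holds when $n\ge L$, and $L\le sL_s$.

We next verify the small-ball condition. Fix $t\le1$ and a unit vector $b$, and put $\zeta=b'(Z_1(t)-Z_2(t))$. Then $E\zeta^2\ge2/a$ and $E\zeta^4\le C$. By the Paley–Zygmund inequality, $P(\zeta^2\ge1/a)\ge p_0$ for a constant $p_0>0$.

By Markov's inequality there is a constant $h$ such that, for $i=1,2$, the event
$$\Big\{Z_i(t)'\beta^o\ge-h,\quad\int_0^1e^{Z_i'\beta^o}d\Lambda_0\le h\Big\}$$
has probability at least $1-p_0/4$. Given paths in these two events, both subjects are at risk at time $t$ with probability at least $(e^{-h}/a)^2$. Therefore
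$$E\big[(r_1\wedge r_2)(t)\,1\{\zeta^2\ge1/a\}\big]\ge p_0e^{-3h}/(2a^2).$$
Integrate over $t$ and apply Proposition 3(c). Condition (C) holds on $\mathbb R^p$ with $k=2$ and with constant $\rho$ and $\Gamma$. Theorem 2 gives the claim.

**(ii)** We use two standard facts.

- [Ma, Lemma 4.10]. For $s\le p/4$ there are $J$ vectors $x_1,\dots,x_J\in\{0,1\}^p$, each with $s$ ones, at mutual Hamming distance at least $s/2$, with $\log J\ge0.2\,s\log(p/s)$.
- [Ts, Theorem 2.5]. Let $J\ge2$, and let $\beta_0,\dots,\beta_J$ be $2d$-separated. Suppose their data distributions satisfy $\mathrm{KL}(P_l\|P_0)\le\alpha\log J$ for all $l$, with $0<\alpha<1/8$. Then every estimator has, under some $P_l$, error at least $d$ with probability at least $\frac{\sqrt J}{1+\sqrt J}\big(1-2\alpha-\sqrt{2\alpha/\log J}\big)$.

We may reveal the full covariate paths and censoring times to the estimator. For $\|\beta\|_2\le1$ put $u(t)=Z(t)'\beta$. The log-likelihood ratio of one subject, for $\beta$ against 0, is $\int u\,dN-\int Y(e^u-1)\,d\Lambda_0$. Its mean under $\beta$ is
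$$E_\beta\int_0^1Y(ue^u-e^u+1)\,d\Lambda_0\le a\sup_tE\big[u(t)^2e^{|u(t)|}\big]\le C\|\beta\|_2^2 .$$

Take $\beta_0=0$ and $\beta_l=\delta x_l/\sqrt s$, where $\delta^2=c'\min\{1,s\log(ep/s)/n\}$. These points lie in $\mathcal B_s$ and are $\delta/\sqrt2$-separated. The divergences for the full sample are at most $Cn\delta^2$. For small $c'$, the second fact applies with $\alpha$ so small that the probability is at least $1/2$. ∎

## 7. Proof of Theorem 5

The construction puts all the information about one direction into a rare subgroup. The score in that direction is bounded on one side, so it cannot balance a large penalty. Small penalties fail by overfitting. A similar split into bias and noise regimes is used for linear regression in [Be].

### The model

Let $v=s^{-1/2}\sum_{j\le s}e_j$ and $\Pi=I-vv'$. Let $W$ be uniform on $\{\pm1\}^p$, and let $\zeta$ be an independent Bernoulli variable with mean $g^{-2}$. Put
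$$Z=\Pi W+g\zeta v,\qquad \beta_j^o=\begin{cases}1/\sqrt s,&j\le2s/3,\\-2/\sqrt s,&2s/3<j\le s,\\0,&j>s.\end{cases}$$
Then $\|Z\|_\infty\le3$, $\|\beta^o\|_2^2=2$ and $v'\beta^o=0$. Consequently $Z'\beta^o=W'\beta^o$ and $v'Z=g\zeta$.

### Curvature

Let $\mathcal G=\{|W_i'\beta^o|\le10,\ i=1,2\}$. By Chebyshev's inequality, $P(\mathcal G^c)\le0.04$. With $M=1$, on $\mathcal G$ we have $E[\bar r_1(t)\bar r_2(t)\mid Z_1,Z_2]\ge c_1$ for all $t\le1$, where $c_1>0$ is absolute. In particular $r_*\ge0.96c_1$.

By (17), (18) and $r_1\wedge r_2\ge\bar r_1\bar r_2$, both $Q(b)$ and $b'\Sigma(1;1)b$ are at least
$$\tfrac14c_1\,E\big[1_{\mathcal G}\,\phi(b'(Z_1-Z_2))\big].$$

Let $\|b\|_2\le1/g$ and $x=(\Pi b)'(W_1-W_2)$. Put $p_1=P(\zeta_1-\zeta_2=1)$, so that $\frac34g^{-2}\le p_1\le\frac14$. By (7), $\phi(x+y)\ge\frac12\phi(y)-\phi(x)$. Averaging over $\zeta_1$ and $\zeta_2$ gives
$$E_\zeta\,\phi\big(b'(Z_1-Z_2)\big)\ge(1-2p_1)\phi(x)+p_1\phi(x+gv'b)\ge\tfrac14\phi(x)+\tfrac38(v'b)^2 .$$

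We have $Ex^2=2\|\Pi b\|_2^2$ and $Ex^4\le3(Ex^2)^2$. By Paley–Zygmund, $P(x^2\ge\|\Pi b\|_2^2)\ge1/12$. Hence $E[1_{\mathcal G}\phi(x)]\ge\|\Pi b\|_2^2/24$.

It follows that $Q(b)$ and $b'\Sigma(1;1)b$ are both at least $c\|b\|_2^2$ when $\|b\|_2\le1/g$. With (6), this proves the stated properties of the model.

### Optimality conditions

For a lasso solution $\hat\beta=\hat\beta_\lambda$, define the Breslow estimator and the residuals by
$$d\hat\Lambda=\frac{d\bar N}{\sum_lY_le^{Z_l'\hat\beta}},\qquad \hat M_i=N_i(1)-e^{Z_i'\hat\beta}\int_0^1Y_i\,d\hat\Lambda\le1 .$$
The optimality conditions read
$$\frac1n\sum_iZ_i\hat M_i=\lambda\hat z,\qquad\|\hat z\|_\infty\le1,\qquad\hat z_j=1\ \text{ if }\hat\beta_j>0. \tag{19}$$

### Part (i)

Let $\bar\zeta=n^{-1}\sum_i\zeta_i$. Taking the inner product of (19) with $v$ gives
$$\sum_{j\le s}\hat z_j\le\sqrt s\,g\,\bar\zeta/\lambda .$$
By Markov's inequality, with probability at least $1-6/(g\sqrt s\lambda_0)$, the right side is at most $s/6$ for all $\lambda\ge\lambda_0$.

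Let $J$ be the number of indices $j\le2s/3$ with $\hat\beta_j\le0$. Then $\sum_{j\le s}\hat z_j\ge s/3-2J$. Hence $J\ge s/12$, and $\|\hat\beta-\beta^o\|_2^2\ge J/s\ge1/12$.

### Part (ii)

Since $g^2s/n\to\infty$, we can choose $\lambda_0$ with $g\sqrt s\lambda_0\to\infty$ and $\sqrt n\lambda_0\to0$. Part (i) handles all $\lambda\ge\lambda_0$.

For smaller $\lambda$ we use the Bai–Yin theorem [BY]. It states that for an $n\times m$ matrix of independent signs with $m/n\to y>1$, the extreme singular values divided by $\sqrt n$ converge to $\sqrt y\pm1$.

Call a subject *type I* if it fails and $Z_i'\beta^o\le0$. Call it *type II* if it is censored and $Z_i'\beta^o\ge0$. The variable $Z'\beta^o$ is symmetric with variance 2, so each type has probability bounded below by an absolute constant.

With probability tending to one, the following three statements hold.

1. The last $2n$ columns of the design matrix, which consist of independent signs, have smallest singular value at least $0.4\sqrt n$.
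2. The design matrix has operator norm at most $5\sqrt n$. Here the sign matrix has norm at most $3\sqrt n$, and $g^2\sum_i\zeta_i\le2n$ because $n/g^2\to\infty$.
3. There are at least $2c_2n$ subjects of each type, for an absolute constant $c_2>0$.

Work on this event, and let $\lambda\le\lambda_0$. By (19) and statement 1,
$$0.4\sqrt n\,\|\hat M\|_2\le\sqrt{2n}\,n\lambda_0 .$$
So at most $144n^2\lambda_0^2=o(n)$ residuals exceed $1/3$ in absolute value. For large $n$ we can therefore form at least $c_2n$ disjoint pairs $(i,j)$, with $i$ of type I, $j$ of type II, and $|\hat M_i|,|\hat M_j|\le1/3$.

For each such pair,
$$e^{Z_i'\hat\beta}\hat\Lambda(1)\ge\tfrac23,\qquad e^{Z_j'\hat\beta}\hat\Lambda(1)\le\tfrac13 .$$
Since $(Z_i-Z_j)'\beta^o\le0$, it follows that $(Z_i-Z_j)'(\hat\beta-\beta^o)\ge\log2$. Summing over the pairs and using statement 2,
$$25n\,\|\hat\beta-\beta^o\|_2^2\ge\sum_i\{Z_i'(\hat\beta-\beta^o)\}^2\ge\tfrac12c_2n\log^22 .$$
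This bound holds for all $\lambda\le\lambda_0$ simultaneously. Decreasing $c$ if necessary completes the proof. ∎
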